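\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{The Tur\'an number of expanded cliques in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-uniform expansion $K_t^+$ is the Berge-$K_t$ obtained by adding $r-2$ new vertices to each edge of $K_t$, different vertices for different edges. For large $n$, its Tur\'an number was determined by Pikhurko when $t>r$ and by Frankl and F\"uredi when $t=3$. We settle all remaining cases. Let $4\le t\le r$, $s=\binom{t-1}{2}$ and $n\ge r^{40}$. We prove that the unique largest $K_t^+$-free $r$-uniform hypergraph on $n$ vertices consists of the $r$-sets that meet a fixed $s$-set in exactly one or in at least $t-1$ vertices. The number of its edges is
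$$s\binom{n-s}{r-1}+\sum_{i=t-1}^{r}\binom{s}{i}\binom{n-s}{r-i}.$$
\end{abstract}

\section{Introduction}

We call $r$-uniform hypergraphs {\em $r$-graphs} and identify them with their edge sets. The Tur\'an number $\ex_r(n,F)$ is the maximum size of an $r$-graph on $n$ vertices with no copy of $F$. Following Gerbner and Palmer \cite{GP}, a Berge-$K_t$ is obtained by enlarging the edges of $K_t$ to distinct hyperedges. Among the $r$-uniform ones, the {\em expansion} $K_t^+$ has the most vertices. It has a {\em core} of $t$ vertices, and each pair of the core is completed to an edge by $r-2$ {\em private} vertices, which lie in no other edge.

For $t>r$ the problem is well understood. Mubayi \cite{M} found the asymptotics of $\ex_r(n,K_t^+)$, and Pikhurko \cite{P} proved that the balanced complete $(t-1)$-partite $r$-graph is extremal for large $n$. If all Berge copies are forbidden, the same construction is extremal much earlier. Gy\'arf\'as \cite{Gy} proved this for Berge-$K_4$ in triple systems and every $n\ge 6$; see Gerbner, Methuku and Palmer \cite{GMP} for larger cliques.

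For $t\le r$ the $(t-1)$-partite $r$-graph has no edges, and the problem is of a different kind. Frankl and F\"uredi \cite{FF} proved that $\ex_r(n,K_3^+)=\binom{n-1}{r-1}$ for $r\ge 3$ and large $n$. For $t\ge 4$ the usual construction is the {\em crosscut} construction of \cite{FF} (see also Kostochka, Mubayi and Verstra\"ete \cite{KMV} and the survey \cite{MV}). It takes the $r$-sets meeting a fixed set of $\binom{t-1}{2}$ vertices in exactly one vertex. The theorem of F\"uredi and Jiang \cite{FJ} on hypertrees shows that this is asymptotically optimal for $r\ge t+2$. For $r=t$ it asymptotically meets the upper bound in Kalai's tight tree conjecture, stated in \cite{FF}. Keller and Lifshitz \cite{KL} described the approximate structure of the extremal hypergraphs when $r$ is large in terms of $t$.

Here we determine $\ex_r(n,K_t^+)$ exactly in the whole range $4\le t\le r$. The crosscut construction is never extremal for large $n$. One cannot add to it an edge with two vertices in the fixed set, but one can add all edges with at least $t-1$ vertices there. For a set $S$ of $s=\binom{t-1}{2}$ vertices, called {\em hubs}, let $H(S)$ consist of the $r$-sets $e$ with $|e\cap S|=1$ or $|e\cap S|\ge t-1$. For example, if $t=4$, these are the $r$-sets meeting a fixed triple in an odd number of vertices. On $n$ vertices $H(S)$ has
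$$h(n)=s\binom{n-s}{r-1}+\sum_{i=t-1}^{r}\binom{s}{i}\binom{n-s}{r-i}$$
edges.

\begin{theorem}\label{main}
For $4\le t\le r$ and $n\ge r^{40}$, $\ex_r(n,K_t^+)=h(n)$. Every extremal $r$-graph is of the form $H(S)$.
\end{theorem}

For $t=3$ the formula for $h(n)$ gives $\binom{n-1}{r-1}$. Thus Theorem \ref{main}, together with \cite{FF} and \cite{P}, gives the complete answer for expanded cliques.

\begin{corollary}
Let $r,t\ge 3$ and let $n$ be large enough. If $t\le r$, then $\ex_r(n,K_t^+)=h(n)$. If $t>r$, then $\ex_r(n,K_t^+)$ is the size of the balanced complete $(t-1)$-partite $r$-graph on $n$ vertices.
\end{corollary}

Since the bound on $n$ in Theorem \ref{main} is polynomial, $r$ and $t$ may grow with $n$. We have not optimized the exponent $40$, and we do not know the smallest $n$ from which the formula holds.

The counting part of the proof also applies to complete hypergraphs. Let $K_{t,q}^+$ be the $r$-graph obtained from the $q$-subsets of a $t$-element core by adding $r-q$ private vertices to each of them, so that $K_t^+=K_{t,2}^+$. For $q\ge 3$ we obtain the asymptotic value, though not the exact one.

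\begin{theorem}\label{asym}
For fixed $2\le q<t\le r$,
$$\ex_r(n,K_{t,q}^+)=\left(\binom{t-1}{q}+O(n^{-1/2})\right)\binom{n}{r-1}.$$
\end{theorem}

Throughout, $2\le q<t\le r$ and $H$ is an $r$-graph on a set $V$ of $n$ vertices. We put
$$m=\binom{t}{q},\qquad s=\binom{t-1}{q},\qquad v=t+m(r-q),\qquad N=\binom{n}{r-1}.$$
So $K_{t,q}^+$ has $m$ edges and $v$ vertices. For $q=2$ we have $s\le m\le r^2/2$ and $v\le r^3/2$. An $(r-1)$-set is called a {\em facet}. Its {\em degree} is the number of edges containing it, and the {\em shadow} $\partial H$ is the set of facets of positive degree. We write $X+y$ for $X\cup\{y\}$ and $X-x$ for $X\setminus\{x\}$. A set $X$ is {\em free} in $H$ if for every $W\subset V\setminus X$ with $|W|\le v$ some edge of $H$ contains $X$ and is disjoint from $W$.

Theorem \ref{main} is proved by first finding the hubs of a large $K_t^+$-free $r$-graph, and then showing that edges outside $H(S)$ cost more than they add. To find the hubs we weight the edges by the reciprocals of the degrees of their facets, an idea of Frankl and F\"uredi \cite{FF}. The weights are applied after a deletion procedure which is a simple substitute for F\"uredi's delta-system lemma \cite{F}. It loses only polynomial factors in $r$. The proofs do not rely on any of the results quoted above.

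\section{Proof of Theorem \ref{main}}

We begin with two facts that hold for every $q$.

\begin{observation}\label{embed}
Let $C$ be a $t$-set. Assume that for every $q$-subset $T$ of $C$ there is a free set $X_T$ with $X_T\cap C=T$, and that the sets $X_T\setminus C$ are pairwise disjoint. Then $H$ contains $K_{t,q}^+$.
\end{observation}

Indeed, enlarge the sets $X_T$ to edges one after the other. At each step avoid all vertices outside $X_T$ that belong to the current versions of the other sets. There are at most $v$ such vertices.

\begin{proposition}\label{crude}
If $H$ is $K_{t,q}^+$-free, then $|H|\le v|\partial H|$.
\end{proposition}

\begin{proof}
While some facet has degree between $1$ and $v$, delete the edges containing it. At most $v|\partial H|$ edges are deleted. Suppose that some edge remains, and let $X$ be a subset of it. Given $W\subset V\setminus X$ with $|W|\le v$, choose a remaining edge $e\supset X$ with $|e\cap W|$ minimum. If $x\in e\cap W$, then $e-x$ lies in more than $v$ remaining edges, so $x$ can be replaced by a vertex outside $W$. This contradicts the choice of $e$. Hence $X$ is free. Since $t\le r$, Observation \ref{embed} applies to any $t$ vertices of a remaining edge, a contradiction.
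\end{proof}

In the rest of this section $q=2$ and $4\le t\le r$.

\begin{proposition}\label{lower}
$H(S)$ is $K_t^+$-free.
\end{proposition}

\begin{proof}
Suppose that $H(S)$ contains a copy of $K_t^+$ with $j$ core vertices in $S$. The edge belonging to a core pair inside $S$ has at least $t-3$ private vertices in $S$. The edge belonging to a core pair outside $S$ has at least one. Therefore
$$s\ge g(j):=j+(t-3)\binom{j}{2}+\binom{t-j}{2}.$$
However, $g(1)=s+1$ and $g(j+1)-g(j)=(t-2)(j-1)$. So $g(j)\ge s+1$ for all $0\le j\le t$, a contradiction.
\end{proof}

The following lemma is proved in Section \ref{hubs}.

\begin{lemma}\label{stab}
Let $n\ge r^{40}$ and let $H$ be $K_t^+$-free with $|H|\ge s\binom{n-s}{r-1}$. Then there is an $s$-set $S$ such that all but at most $r^{-9}\binom{n-s}{r-1}$ of the facets $f\subset V\setminus S$ satisfy $f+b\in H$ for every $b\in S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
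By Proposition \ref{lower}, it is enough to show that a $K_t^+$-free $H$ with $|H|\ge h(n)$ is equal to some $H(S)$. Take $S$ from Lemma \ref{stab}, and put $V'=V\setminus S$ and $N'=\binom{n-s}{r-1}$. Call a facet $f\subset V'$ {\em missing} if $f+b\notin H$ for some $b\in S$. The number of missing facets is $\eta N'$, where $\eta\le r^{-9}$.

A vertex $u\in V'$ is {\em bad} if more than a $\frac{1}{2m}$ fraction of the facets of $V'$ containing $u$ are missing. Otherwise it is {\em good}. The average of this fraction over $u$ is $\eta$. Hence the proportion $\beta$ of bad vertices in $V'$ satisfies
\begin{equation}\label{beta}
\beta\le 2m\eta.
\end{equation}

Let $e$ be any $r$-set. Since $|V'|>2r^2$, at least half of the facets of $V'$ are disjoint from $e$. Similarly, for $u\in e\cap V'$, at least half of the facets of $V'$ containing $u$ meet $e$ only in $u$. This gives the following.
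\begin{itemize}
\item[(a)] A uniformly random facet of $V'\setminus e$ is missing with probability at most $2\eta\le 1/m$.
\item[(b)] If $u\in e\cap V'$ is good, then a uniformly random facet of $V'$ meeting $e$ exactly in $u$ is missing with probability at most $1/m$.
\end{itemize}
We use these to exclude two kinds of edges. In both cases we embed $K_t^+$ with $e$ as one of its edges. We prescribe the images of some vertices, and map all other vertices into $V'\setminus e$ by a uniformly random injection.

\begin{itemize}
\item {\em 1. No edge $e\in H$ has $2\le |e\cap S|\le t-2$.}

Suppose that $e$ is such an edge. Put two hubs $b,b'\in e$ into the core, and use $e$ for the pair $bb'$. There are $\binom{t-2}{2}$ core pairs avoiding $b$ and $b'$, and
$$|S\setminus e|\ge s-(t-2)=\binom{t-2}{2}.$$
Give each of these pairs its own hub from $S\setminus e$ as a private vertex, and map the remaining vertices randomly. Apart from $e$, each edge of the resulting copy consists of one hub and a uniformly random facet of $V'\setminus e$. By (a), the probability that one of these $m-1$ facets is missing is less than $1$. So $H$ contains $K_t^+$, a contradiction.

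\item {\em 2. No edge $e\in H$ disjoint from $S$ contains two good vertices.}

Suppose that $u,u'\in e$ are good. Put $u$, $u'$ and a hub $b$ into the core, and use $e$ for the pair $uu'$. Besides $uu'$ there are $s-1$ core pairs avoiding $b$. Give each of them its own hub from $S-b$ as a private vertex, and map the remaining vertices randomly. Apart from $e$, each edge consists of one hub and a random facet of $V'$ as in (a) or (b). Again with positive probability none of these $m-1$ facets is missing, a contradiction.
\end{itemize}

Let $H_0$ be the set of edges of $H$ disjoint from $S$. By statement 2, each facet in $\partial H_0$ contains at least $r-2\ge 2$ bad vertices. Hence $|\partial H_0|\le\binom{r-1}{2}\beta^2N'$. By Proposition \ref{crude} and (\ref{beta}),
$$|H_0|\le v\binom{r-1}{2}4m^2\eta^2N'\le \frac{r^9}{4}\,\eta^2N'\le\frac{\eta}{4}N'.$$
At most $sN'-\eta N'$ edges of $H$ have exactly one hub. By statement 1, every other edge of $H\setminus H_0$ has at least $t-1$ hubs. Therefore
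$$h(n)\le |H|\le h(n)-\frac{3}{4}\eta N'.$$
It follows that $\eta=0$, so $H_0$ is empty and $H\subseteq H(S)$. As $|H|\ge h(n)$, we get $H=H(S)$.
\end{proof}

\section{Finding the hubs}\label{hubs}

In this section we prove Theorem \ref{asym} and Lemma \ref{stab}. Let $2\le q<t\le r$, $n\ge r^2$, and let $H$ be $K_{t,q}^+$-free. Fix a positive integer $M$. A facet is {\em light} if its degree in $H$ is at most $M$, and {\em heavy} otherwise. For $e\in H$ put
$$K(e)=\{x\in e:\ e-x \mbox{ is light}\}.$$
The edge $e$ is {\em narrow} if $1\le |K(e)|\le q+1$, and {\em wide} otherwise. In particular, edges with $K(e)=\emptyset$ are wide. These notions, as well as freeness, always refer to the original $H$.

We group the edges into {\em bundles} of two kinds.
\begin{itemize}
\item Let $f$ be a heavy facet. Every edge $e\supset f$ has $K(e)\subseteq f$. The wide edges containing $f$ form one bundle. The narrow ones are divided into bundles according to the set $K(e)$. Thus there are at most $\sum_{i=0}^{q+1}\binom{r-1}{i}\le r^{q+1}$ bundles of the {\em first kind} at $f$.
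\item Let $g$ be an $(r-2)$-set, and consider the edges $e\supset g$ with $e\setminus g\subseteq K(e)$. The wide ones and the narrow ones form the two bundles of the {\em second kind} at $g$.
\end{itemize}
If a bundle of the first kind has between $1$ and $v$ remaining edges, or a bundle of the second kind has between $1$ and $vM$ remaining edges, delete these edges. Repeat this as long as possible, and let $H'$ be the result. No bundle is used twice. By Proposition \ref{crude} there are at most $r|H|/M\le rvN/M$ heavy facets. Also $\binom{n}{r-2}\le rN/n$. Hence
\begin{equation}\label{loss}
|H|-|H'|\le\left(\frac{r^{q+2}v^2}{M}+\frac{2vMr}{n}\right)N.
\end{equation}

\begin{proposition}\label{free}
Every $e\in H'$ is narrow, and every $X\subseteq e$ with $|K(e)\setminus X|\ne 1$ is free.
\end{proposition}

\begin{proof}
For $X\subseteq e\in H'$, say that $e$ is {\em suitable for $X$} if either $e$ is wide and $|X|=q$, or $e$ is narrow and $|K(e)\setminus X|\ne 1$. We show that a set $X$ with a suitable edge is free. This proves the proposition, since by Observation \ref{embed} the $q$-subsets of an edge cannot all be free.

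Let $W\subset V\setminus X$ with $|W|\le v$, and choose $e$ suitable for $X$ with $|e\cap W|$ minimum. Suppose that $x\in e\cap W$.
\begin{itemize}
\item 1. $x\notin K(e)$. Then $e-x$ is heavy, and the bundle of $e$ at $e-x$ has more than $v$ edges in $H'$. One of them is $e-x+y$ with $y\notin W$. By the definition of the bundle, this edge is also suitable for $X$.

\item 2. $x\in K(e)$. Then $|K(e)\setminus X|\ge 2$. For narrow $e$ this is part of the definition, and for wide $e$ it follows from $|K(e)|\ge q+2$. Choose $x'\in K(e)\setminus X$ different from $x$, and put $g=e-x-x'$. The bundle of $e$ at $g$ has more than $vM$ edges in $H'$. A vertex $w\notin g$ lies in at most $M$ of them, because if it lies in one, then $g+w$ is light. So this bundle contains an edge $e'=g+y+y'\in H'$ with $y,y'\notin W$. The edges $e$ and $e'$ are both wide or both narrow, and $y,y'\in K(e')\setminus X$. Hence $e'$ is suitable for $X$.
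\end{itemize}
Both cases contradict the choice of $e$, so $e\cap W=\emptyset$.
\end{proof}

For a light facet $f$ put $D(f)=\{y:\ f+y\in H'\}$ and $d(f)=|D(f)|$. Note that $y\in K(f+y)$ for each $y\in D(f)$. Define the {\em weight} of $e\in H'$ by
$$w(e)=\sum_{x\in K(e)}\frac{1}{d(e-x)}.$$
Each light facet contributes at most $1$ to the total weight, so
\begin{equation}\label{total}
\sum_{e\in H'}w(e)\le N.
\end{equation}
For $1\le j\le q+1$ let
$$a_j=\binom{t-j}{q+1-j}=\binom{t-j}{t-q-1}.$$
Then $s=a_1\ge a_2\ge\dots\ge a_{q+1}=1$.

\begin{proposition}\label{weight}
If $e\in H'$ and $|K(e)|=j$, then $w(e)\ge 1/a_j$.
\end{proposition}

\begin{proof}
Write $K(e)=\{x_1,\dots,x_j\}$ and $f_i=e-x_i$, where $d(f_1)\le\dots\le d(f_j)$. If $d(f_i)\le ia_j$ for some $i$, then $w(e)\ge i/d(f_i)\ge 1/a_j$. So assume that $d(f_i)>ia_j$ for every $i$.

As $j\le q+1\le t\le r$, there is a $t$-set $C$ with $K(e)\subseteq C\subseteq e$. By Proposition \ref{free}, the $q$-sets $T\subset C$ with $|K(e)\setminus T|\ne 1$ are free. For each $i$, exactly $a_j$ of the $q$-sets $T\subset C$ satisfy $K(e)\setminus T=\{x_i\}$, and these lie in $f_i$. Assign to each of them a vertex $y_T\in D(f_i)-x_i$. Since $|D(f_i)-x_i|\ge ia_j$, we can do this greedily for $i=1,\dots,j$ so that all vertices $y_T$ are distinct. None of them belongs to $e$.

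Consider such a set $T\subset f_i$ and the edge $e'=f_i+y_T\in H'$. We have $y_T\in K(e')\setminus T$. If $|K(e')\setminus T|\ge 2$, then $T$ is free by Proposition \ref{free}. Otherwise $K(e')\subseteq T+y_T$, and $T+y_T$ is free by the same proposition. Now Observation \ref{embed} gives a copy of $K_{t,q}^+$ with core $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By Proposition \ref{weight} and (\ref{total}), $|H'|\le sN$. The upper bound follows from (\ref{loss}) with $M=\lceil\sqrt n\rceil$.

For the lower bound, take the $s\binom{n-s}{r-1}$ edges meeting a fixed $s$-set in exactly one vertex. Any two core vertices of a copy of $K_{t,q}^+$ lie in a common edge, so at most one of them is in the $s$-set. Every edge of the copy with no core vertex in the $s$-set needs a private vertex there. So a copy would use at least $\min\{m,s+1\}>s$ vertices of the $s$-set, which is impossible.
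\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Now $q=2$, $4\le t\le r$ and $n\ge r^{40}$. Take $M=r^{22}$. By assumption,
$$|H|\ge s\left(1-\frac{s(r-1)}{n}\right)N\ge (s-r^{-35})N.$$
By (\ref{loss}), $|H|-|H'|\le (r^{-12}/4+r^{-14})N$. Hence
$$|H'|\ge(s-\varepsilon)N,\qquad\mbox{where }\varepsilon=r^{-12}/2.$$
We proceed in three steps.

\medskip\noindent
{\bf I. Most facets have $s$ hubs.}
Call $e\in H'$ {\em central} if $K(e)=\{x\}$ for some $x$ and $d(e-x)=s$. Central edges have weight $1/s$. Every other edge of $H'$ has weight at least $1/(s-1)$. Indeed, if $K(e)=\{x\}$, then $d(e-x)\le s$ by Proposition \ref{weight}, and so $d(e-x)\le s-1$. If $|K(e)|\ge 2$, we use Proposition \ref{weight} and $a_2=t-2\le s-1$, which holds because $t\ge 4$.

Let $z$ be the number of edges of $H'$ that are not central. By (\ref{total}),
$$N\ge\frac{|H'|}{s}+\frac{z}{s(s-1)},$$
so $z\le(s-1)\varepsilon N$. Thus there are at least $s(1-\varepsilon)N$ central edges, and at least $(1-\varepsilon)N$ light facets $f$ with $d(f)=s$. Call such a facet {\em full} if $f+y$ is central for every $y\in D(f)$. An edge of $H'$ contains at most three light facets. Therefore the number of full facets is at least
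$$(1-\varepsilon)N-3z\ge(1-3s\varepsilon)N\ge\left(1-\tfrac34r^{-10}\right)N.$$
If $f$ is full and $y\in D(f)$, then $K(f+y)=\{y\}$. By Proposition \ref{free},
\begin{equation}\label{hubfree}
X+y\mbox{ is free for every }X\subseteq f\mbox{ and }y\in D(f).
\end{equation}

\medskip\noindent
{\bf II. The hubs of most facets are determined by any of their pairs.}
For a pair $T$ let $B(T)$ be the set of vertices $y\notin T$ such that $T+y$ is free. We claim that for every full facet $f\supset T$,
\begin{equation}\label{sandwich}
D(f)\subseteq B(T)\subseteq D(f)\cup f.
\end{equation}
The first inclusion follows from (\ref{hubfree}). Suppose that $u\in B(T)$ lies outside $D(f)\cup f$. Let $C$ consist of a vertex $b\in D(f)$ and $t-1$ vertices of $f$, including those of $T$. The pairs of $C$ containing $b$ are free by (\ref{hubfree}). There are $s$ other pairs in $C$. Extend $T$ by $u$, and extend the remaining $s-1$ pairs by distinct vertices of $D(f)-b$. All these triples are free, so Observation \ref{embed} gives a copy of $K_t^+$. This contradiction proves (\ref{sandwich}).

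Call a full facet $f$ {\em clean} if $B(T)\cap f=\emptyset$ for every pair $T\subset f$. By (\ref{sandwich}), in a clean facet we have $B(T)=D(f)$ for every pair $T\subset f$. Also by (\ref{sandwich}), $|B(T)|\le s+r\le r^2/2$ whenever $T$ lies in a full facet. So the number of full facets that are not clean is at most
$$\binom n2\,\frac{r^2}{2}\binom{n-3}{r-4}=\frac{r^2}{2}\binom{r-1}{2}\frac{r-3}{n-2}\,N\le r^{-35}N.$$
Hence at least $(1-\delta)N$ facets are clean, where $\delta=r^{-10}$.

\medskip\noindent
{\bf III. Most facets have the same hubs.}
Since $r-1\ge 3$, a uniformly random triple can be generated as a random subset of a random facet. So it lies in a clean facet with probability at least $1-\delta$. Choose distinct vertices $u_1,u_2,u_3,u_4$ uniformly at random. With probability at least $1-2\delta$, both $u_1u_2u_3$ and $u_2u_3u_4$ lie in clean facets. In that case
$$B(u_1u_2)=B(u_2u_3)=B(u_3u_4),$$
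and this set has $s$ elements. Fix $u_1,u_2$ for which the conditional probability of this event is at least $1-2\delta$, and put $S=B(u_1u_2)$. Then $|S|=s$. At most a $4/n$ fraction of all pairs meet $\{u_1,u_2\}$, so $B(T)=S$ for all but at most a $2\delta+4/n$ fraction of the pairs $T$.

Finally, choose a random facet $f$ and a random pair $T\subset f$. With probability at least $1-3\delta-4/n\ge 1-r^{-9}$, the facet $f$ is clean and $B(T)=S$. Then $D(f)=S$, so $f\subset V\setminus S$ and $f+b\in H$ for every $b\in S$. The number of such facets is at least
$$(1-r^{-9})N\ge(1-r^{-9})\binom{n-s}{r-1}.$$
This proves Lemma \ref{stab} and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
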